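\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Torsion covers and liftable braids]{Torsion covers and liftable braids of Lefschetz fibrations}
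\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromy of an elliptic Lefschetz fibration with at least one singular fiber is determined by its $N$-torsion branched covers, with their group structure forgotten. Over the sphere, any infinite set of levels $N$ suffices. In particular, a braid lifts to the fibration if and only if it lifts to every torsion cover, which answers a question of Jackson. In higher genus, we recover the homological monodromy in the same way whenever the twists in the vanishing cycles act irreducibly.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Mo}, Moishezon classified the elliptic Lefschetz fibrations over the sphere by means of their monodromy, a representation in $\SL_2(\ZZ)$ of the fundamental group of the complement of the critical values. The spherical braid group acts on the conjugacy classes of such representations. The stabilizer of the monodromy of a fibration $\pi$ is its group of liftable braids, $\Br(\pi)$.

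Reducing the monodromy modulo $N$ gives a branched cover $\pi[N]$ of the base, of degree $N^2$. Its fibers are the $N$-torsion points of the Jacobians of the fibers of $\pi$. The braids which lift to $\pi[N]$ form a subgroup $\Br(\pi[N])$ of finite index containing $\Br(\pi)$.

In \cite{Ja}, Jackson showed that over the disk, $\Br(\pi)$ is the intersection of the groups $\Br(\pi[2^a])$. She asked (\cite{Ja}, Question 4.13) whether
\begin{equation}\label{eqn:question}
\Br(\pi)=\bigcap_{N}\Br(\pi[N])
\end{equation}
holds over the sphere. She observed that this amounts to a local-global principle for the conjugacy of representations in $\SL_2(\ZZ)$ with unipotent local monodromies. For arbitrary representations there is no such principle: Stebe \cite{St} found two elements of $\SL_2(\ZZ)$ which are conjugate modulo every $N$, but are not conjugate.

In this paper we prove \eqref{eqn:question}, in a form which is stronger in three respects. First, we regard $\pi[N]$ as a bare branched cover, so that lifts need not respect addition in the fibers. Second, we allow any base, and over the sphere we need only an arbitrary infinite set of levels. Third, we compare any two fibrations with the same critical values, whether or not they differ by a braid.

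The arguments are elementary. A torsion cover remembers which loops have trivial monodromy modulo $N$. Applied at level $m^2$ to products of $m$-th powers of meridians, this recovers the linear relations modulo $m$ among the logarithms of the local monodromies. These relations give an automorphism of the symplectic Lie algebra which preserves its integral structure, and hence give the conjugating matrix. The method works in every genus, although for genus at least two it recovers only the action on homology. Our main results are Theorems \ref{thm:surj}, \ref{thm:irred} and \ref{thm:elliptic}. The answer to Jackson's question is Corollary \ref{cor:sphere}.

The first part of the paper treats the question as it was posed. In Section 2 we fix notation for transvections, monodromy and torsion covers. In Section 3 we extract three invariants from the covers. In Section 4 we treat surjective monodromy, which includes all elliptic fibrations over the sphere with a singular fiber.

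The second part removes the surjectivity assumption. In Section 5 we treat irreducible monodromy in any genus, and in Section 6 we treat elliptic fibrations over any base. Section 7 contains examples showing that the hypotheses cannot be dropped.

\section{Lefschetz fibrations and their torsion covers}

\subsection{Transvections}\label{sec:transv}

Let $g\geq 1$, and let $H=\ZZ^{2g}$ with its standard unimodular symplectic form $\omega$. We write $H_\QQ=H\otimes\QQ$, and let $\fs=\mathfrak{sp}(H_\QQ)$. For $v\in H_\QQ$, define
$$n_v(x)=\omega(x,v)\,v,\qquad T_v=1+n_v.$$
Then $n_v\in\fs$ and $n_v^2=0$, so that $T_v^k=1+kn_v$ for $k\in\ZZ$. We have $T_v=T_w$ if and only if $v=\pm w$. If $h$ satisfies $\omega(hx,hy)=c\,\omega(x,y)$, then
\begin{equation}\label{eqn:conj}
h\,n_v\,h^{-1}=c^{-1}n_{hv}.
\end{equation}
We call $T_v$ \emph{primitive} if $v$ is a primitive vector of $H$. The primitive transvections form a single conjugacy class in $\Sp(H)$. For $g=1$ we have $\Sp(H)=\SL_2(\ZZ)$, and this is the class of
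$$T=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$

Set $u\cdot v=n_{u+v}-n_u-n_v$. This product is symmetric and bilinear, and it identifies $\operatorname{Sym}^2H_\QQ$ with $\fs$. For $X\in\fs$ we have
\begin{equation}\label{eqn:leibniz}
[X,u\cdot v]=(Xu)\cdot v+u\cdot(Xv).
\end{equation}

\begin{lemma}\label{lem:braid}
Let $v,w\in H$ be primitive.
\begin{enumerate}
\item $T_v$ and $T_w$ commute if and only if $\omega(v,w)=0$.
\item $T_v$ and $T_w$ are distinct and satisfy $T_vT_wT_v=T_wT_vT_w$ if and only if $\omega(v,w)=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear if $v=\pm w$, so assume that $v$ and $w$ are linearly independent. Let $k=\omega(v,w)$. By \eqref{eqn:conj}, the transvections commute if and only if $T_vw=w-kv$ equals $\pm w$. They satisfy the braid relation if and only if $T_vT_wv=(1-k^2)v+kw$ equals $\pm w$.
\end{proof}

\subsection{Monodromy}

Let $B$ be a compact connected oriented surface, let $\Delta$ be a finite subset of its interior, and let $\Gamma=\pi_1(B\setminus\Delta)$. A \emph{meridian} is an element of $\Gamma$ freely homotopic to a small positively oriented circle around a point of $\Delta$. The set $\cM$ of meridians is invariant under conjugation. We denote by $\Gamma_0$ the subgroup which it generates.

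\begin{definition}
A homomorphism $\phi:\Gamma\to\Sp(H)$ is a \emph{Lefschetz representation} if for each $\mu\in\cM$ we have $\phi(\mu)=T_{v_\mu}$, where $v_\mu\in H$ is primitive or zero. We call $\mu$ \emph{essential} if $v_\mu\neq0$.
\end{definition}

Let $\pi:M\to B$ be a relatively minimal Lefschetz fibration of genus $g$, with critical values $\Delta$ and one node in each singular fiber. By the Picard--Lefschetz formula, its monodromy $\phi_\pi$ on the first homology of the fiber is a Lefschetz representation, and the $v_\mu$ are the classes of the vanishing cycles. It is well defined up to conjugation in $\Sp(H)$. We call $\pi$ \emph{elliptic} if $g=1$. In that case every meridian is essential.

\subsection{Torsion covers and liftable braids}

For $N\geq1$, let $\phi_N$ denote the reduction of $\phi$ modulo $N$. Let $X_N(\phi)$ denote the set $H/NH$, with $\Gamma$ acting through $\phi_N$. We regard it only as a $\Gamma$-set.

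\begin{definition}
The \emph{$N$-torsion cover} $\pi[N]$ is the cover of $B$, branched over $\Delta$, which corresponds to the $\Gamma$-set $X_N(\phi_\pi)$.
\end{definition}

Let $\Mod(B,\Delta)$ be the group of isotopy classes of orientation-preserving homeomorphisms of the pair $(B,\Delta)$. We refer to its elements as braids. A braid $f$ induces an automorphism $f_*$ of $\Gamma$, defined up to inner automorphisms, and $f_*$ preserves $\cM$. Thus $\phi\circ f_*$ is a Lefschetz representation whenever $\phi$ is.

\begin{definition}
For an elliptic fibration $\pi$, we let
\begin{align*}
\Br(\pi)&=\{f\in\Mod(B,\Delta)\mid \phi_\pi\circ f_*\textrm{ is conjugate to }\phi_\pi\textrm{ in }\SL_2(\ZZ)\},\\
\Br(\pi[N])&=\{f\in\Mod(B,\Delta)\mid X_N(\phi_\pi\circ f_*)\cong X_N(\phi_\pi)\}.
\end{align*}
\end{definition}

The second group consists of the braids which lift to homeomorphisms of $\pi[N]$. It contains $\Br(\pi)$. It has finite index in $\Mod(B,\Delta)$, because a finitely generated group has only finitely many isomorphism classes of actions on $N^2$ points. Over the sphere, $\Br(\pi)$ consists of the braids which lift to fiber-preserving diffeomorphisms of $M$ (see \cite{Mo}, \cite{Ja}).

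\begin{remark}
One may ask that lifts to $\pi[N]$ also preserve addition in the fibers, or the intersection pairing. The resulting groups lie between $\Br(\pi)$ and $\Br(\pi[N])$, so our results apply to them as well.
\end{remark}

\section{Invariants of the torsion covers}

For the rest of the paper, $\phi$ and $\phi'$ are Lefschetz representations of $\Gamma$ in $\Sp(H)$, and we write
$$\phi(\mu)=T_{v_\mu},\qquad \phi'(\mu)=T_{w_\mu}\qquad(\mu\in\cM).$$

\subsection{Kernels}

\begin{lemma}\label{lem:ker}
If $X_N(\phi)\cong X_N(\phi')$, then $\ker\phi_N=\ker\phi'_N$. If this holds for infinitely many $N$, then $\ker\phi=\ker\phi'$.
\end{lemma}
\begin{proof}
The group $\ker\phi_N$ is the kernel of the action on $X_N(\phi)$. An integer matrix which is congruent to the identity modulo infinitely many $N$ is the identity.
\end{proof}

\subsection{Linear relations among the logarithms}

\begin{lemma}\label{lem:linear}
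Suppose that $X_N(\phi)\cong X_N(\phi')$ for all $N$. Let $\mu_1,\ldots,\mu_r\in\cM$, let $k_1,\ldots,k_r\in\ZZ$, and let $m\geq1$. Then
$$\sum_i k_i\,n_{v_{\mu_i}}\in m\End(H)\quad\Longleftrightarrow\quad\sum_i k_i\,n_{w_{\mu_i}}\in m\End(H).$$
In particular, one sum vanishes if and only if the other does.
\end{lemma}
\begin{proof}
Let $\delta=\mu_1^{mk_1}\cdots\mu_r^{mk_r}$. We compute:
$$\phi(\delta)=\prod_i\bigl(1+mk_i\,n_{v_{\mu_i}}\bigr)\equiv1+m\sum_ik_i\,n_{v_{\mu_i}}\pmod{m^2}.$$
So the first condition says that $\delta\in\ker\phi_{m^2}$. Likewise, the second says that $\delta\in\ker\phi'_{m^2}$. These kernels agree by Lemma \ref{lem:ker}. The last claim follows by letting $m$ vary.
\end{proof}

\subsection{Fixed points}

\begin{lemma}\label{lem:det}
Suppose that $X_N(\phi)\cong X_N(\phi')$ for all $N$. Then for all $\gamma\in\Gamma$,
$$|\det(1-\phi(\gamma))|=|\det(1-\phi'(\gamma))|.$$
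\end{lemma}
\begin{proof}
Let $d_1,\ldots,d_{2g}$ be the diagonal entries of the Smith normal form of $1-\phi(\gamma)$. The number of fixed points of $\gamma$ on $X_N(\phi)$ is $\prod_i\gcd(d_i,N)$. If the determinant vanishes, this is unbounded in $N$. Otherwise its maximum over $N$ is $|\det(1-\phi(\gamma))|$.
\end{proof}

\section{Fibrations with surjective monodromy}

\subsection{Automorphisms of $\Sp(H)$ preserving transvections}

The following is a special case of the classical description of the automorphisms of $\Sp(H)$. We include a short proof.

\begin{lemma}\label{lem:inner}
Let $\theta$ be an automorphism of $\Sp(H)$ which sends some primitive transvection to a primitive transvection. Then $\theta$ is inner.
\end{lemma}
\begin{proof}
There are primitive vectors $a_1,\ldots,a_r\in H$ with the following properties:
\begin{enumerate}
\item the $T_{a_i}$ generate $\Sp(H)$;
\item $\omega(a_i,a_j)\in\{0,\pm1\}$ for all $i,j$;
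\item the graph which joins $i$ to $j$ when $\omega(a_i,a_j)\neq0$ is a tree.
\end{enumerate}
For $g=1$ take the standard basis. For $g\geq2$ take the classes of the Humphries curves, whose twists generate the mapping class group, which surjects onto $\Sp(H)$ (\cite{FM}, Chapters 4 and 6). The subgroup spanned by the $a_i$ is invariant under the $T_{a_i}$, and it contains a primitive vector, so it is $H$.

Since primitive transvections are all conjugate, $\theta(T_{a_i})=T_{b_i}$ for some primitive $b_i$. By Lemma \ref{lem:braid}, $|\omega(b_i,b_j)|=|\omega(a_i,a_j)|$. As the graph is a tree, we may choose the signs of the $b_i$ so that $\omega(b_i,b_j)=\omega(a_i,a_j)$ for all $i,j$.

This Gram matrix has rank $2g$, so the $b_i$ span $H_\QQ$. If $\sum k_ia_i=0$, then $\sum k_ib_i$ is orthogonal to every $b_j$, and so vanishes. Hence $a_i\mapsto b_i$ defines a linear map $h:H\to H$. It preserves $\omega$, so it lies in $\Sp(H)$. By \eqref{eqn:conj}, $\theta$ agrees with conjugation by $h$ on the generators $T_{a_i}$.
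\end{proof}

\begin{theorem}\label{thm:surj}
Suppose that $\phi$ and $\phi'$ are surjective, and that $\phi$ has an essential meridian. If $X_N(\phi)\cong X_N(\phi')$ for infinitely many $N$, then $\phi$ and $\phi'$ are conjugate in $\Sp(H)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ker}, $\phi'=\theta\circ\phi$ for an automorphism $\theta$ of $\Sp(H)$. If $\mu$ is essential for $\phi$, then $\theta(T_{v_\mu})=T_{w_\mu}$ is not the identity, so it is primitive. Now apply Lemma \ref{lem:inner}.
\end{proof}

\subsection{Elliptic fibrations over the sphere}

We use the following consequence of the classification of Moishezon and Livn\'e.

\begin{theorem}[\cite{Mo}, Part II]\label{thm:Mo}
Let $\pi$ be an elliptic Lefschetz fibration over $S^2$, with $\Delta\neq\emptyset$. Then $|\Delta|$ is divisible by $12$, and there is a system of meridians generating $\Gamma$ whose monodromies are alternately
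$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}\quad\textrm{and}\quad\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
In particular, $\phi_\pi$ is surjective.
\end{theorem}

\begin{corollary}\label{cor:sphere}
Let $\pi$ be an elliptic Lefschetz fibration over $S^2$. For every infinite set $\cN$ of positive integers,
$$\Br(\pi)=\bigcap_{N\in\cN}\Br(\pi[N]).$$
\end{corollary}
\begin{proof}
There is nothing to prove if $\Delta$ is empty. Otherwise, let $f$ belong to the intersection. By Theorem \ref{thm:Mo}, both $\phi_\pi$ and $\phi_\pi\circ f_*$ are surjective, so they are conjugate by Theorem \ref{thm:surj}.
\end{proof}

\begin{remark}
Taking $\cN$ to be the set of powers of $2$ gives the exact analog over the sphere of Jackson's result for the disk. One may equally take the powers of any other prime, or any infinite set of primes.
\end{remark}

\section{Fibrations with irreducible monodromy}

\begin{definition}
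A Lefschetz representation $\phi$ is \emph{irreducible on meridians} if $\phi(\Gamma_0)$ acts irreducibly on $H_\QQ$.
\end{definition}

When $B$ is a sphere or a disk we have $\Gamma_0=\Gamma$, and this is irreducibility in the usual sense. The image of $\phi$ is not required to have finite index in $\Sp(H)$.

\subsection{The span of the logarithms}

The next lemma is a form of a result of Kazhdan and Margulis (see \cite{De}, Section 5).

\begin{lemma}\label{lem:span}
If $\phi$ is irreducible on meridians, then the elements $n_{v_\mu}$ span $\fs$, and $\phi(\Gamma_0)$ is Zariski dense in $\Sp_{2g}(\CC)$.
\end{lemma}
\begin{proof}
Form a graph on the essential meridians, joining $\mu$ to $\nu$ when $\omega(v_\mu,v_\nu)\neq0$. It is non-empty by irreducibility. The span of the vectors $v_\mu$ in one connected component is $\Gamma_0$-invariant, so it is $H_\QQ$. A vector in another component would be orthogonal to $H_\QQ$. Thus the graph is connected, and the $v_\mu$ span $H_\QQ$.

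Let $S\subset\fs$ be the span of the $n_{v_\mu}$. Since $\cM$ is invariant under conjugation, $S$ is stable under each $\Ad T_{v_\mu}$. It is therefore stable under $\ad n_{v_\mu}$, which is the logarithm of the unipotent operator $\Ad T_{v_\mu}$.

Let $u,v,w$ be among the nonzero $v_\mu$, with $\omega(v,w)\neq0$. We have $v\cdot v=2n_v\in S$. By \eqref{eqn:leibniz},
\begin{align*}
[n_w,v\cdot v]&=2\,\omega(v,w)\,w\cdot v,\\
[n_w,u\cdot v]&=\omega(u,w)\,w\cdot v+\omega(v,w)\,u\cdot w.
\end{align*}
The first line shows that $w\cdot v\in S$. The second then shows that $u\cdot v\in S$ implies $u\cdot w\in S$. By induction on the distance in the graph, all products $v_\mu\cdot v_\nu$ lie in $S$. Hence $S=\fs$.

Finally, the Zariski closure of $\phi(\Gamma_0)$ contains $1+tn_{v_\mu}$ for all $t\in\CC$. So its Lie algebra contains $S$, and the closure is the connected group $\Sp_{2g}(\CC)$.
\end{proof}

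\subsection{Construction of the conjugating matrix}

In this subsection and the next, we assume that $\phi$ is irreducible on meridians, and that $X_N(\phi)\cong X_N(\phi')$ for all $N$.

By Lemmas \ref{lem:linear} and \ref{lem:span}, there is a unique linear map
$$\lambda:\fs\to\fs,\qquad\lambda(n_{v_\mu})=n_{w_\mu}\quad(\mu\in\cM).$$
It is injective by Lemma \ref{lem:linear}, and hence bijective. Replacing $\mu$ by $\gamma\mu\gamma^{-1}$ in its definition, we find that
\begin{equation}\label{eqn:equiv}
\lambda\circ\Ad\phi(\gamma)=\Ad\phi'(\gamma)\circ\lambda\qquad(\gamma\in\Gamma).
\end{equation}

\begin{proposition}\label{prop:rational}
There is $h\in\Sp(H_\QQ)$ with $\lambda=\Ad h$.
\end{proposition}
\begin{proof}
Take $\gamma=\mu\in\cM$ in \eqref{eqn:equiv}, and pass to logarithms. This gives
$$\lambda([n_{v_\mu},X])=[\lambda(n_{v_\mu}),\lambda(X)]\qquad(X\in\fs).$$
As the $n_{v_\mu}$ span $\fs$, the map $\lambda$ is an automorphism of the Lie algebra $\fs$.

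Up to isomorphism, $H_\QQ$ is the only nontrivial representation of $\fs$ of dimension $2g$. So $\lambda=\Ad h$ for some $h\in\GL(H_\QQ)$. The $\fs$-invariant bilinear form on $H_\QQ$ is unique up to a scalar, so $\omega(hx,hy)=c\,\omega(x,y)$ for some $c\in\QQ^\times$.

Choose an essential meridian $\mu$. By \eqref{eqn:conj}, $n_{w_\mu}=c^{-1}n_{hv_\mu}$. Comparing images gives $hv_\mu=tw_\mu$ with $t\in\QQ^\times$, and then $c=t^2$. We replace $h$ by $t^{-1}h$.
\end{proof}

\begin{proposition}\label{prop:integral}
The matrix $h$ lies in $\Sp(H)$.
\end{proposition}
\begin{proof}
Let $x\in H$, and let $y=hx$. By Lemma \ref{lem:span}, there are integers $m\geq1$ and $k_i$ with
$$m\,n_x=\sum_ik_i\,n_{v_{\mu_i}}.$$
This element lies in $m\End(H)$. By Lemma \ref{lem:linear}, so does its image under $\lambda$, which is $m\,n_y$. Thus $n_y\in\End(H)$. For every $z\in H$, the number
$$\omega(z,n_yz)=\omega(z,y)^2$$
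is therefore an integer. Since $\omega(z,y)$ is rational, it is an integer too. As $\omega$ is unimodular, $y\in H$. So $h$ is an integer matrix, and it has determinant one.
\end{proof}

\subsection{Removal of the sign}

By \eqref{eqn:equiv}, the symplectic matrix $\phi'(\gamma)^{-1}h\phi(\gamma)h^{-1}$ commutes with $\fs$, so it is $\pm1$. Hence
$$\phi'(\gamma)=\chi(\gamma)\,h\phi(\gamma)h^{-1}$$
for a character $\chi:\Gamma\to\{\pm1\}$. Both $\phi(\mu)$ and $\phi'(\mu)$ are unipotent for $\mu\in\cM$, so $\chi$ is trivial on $\Gamma_0$.

\begin{lemma}\label{lem:sign}
The character $\chi$ is trivial.
\end{lemma}
\begin{proof}
Suppose that $\chi(\gamma)=-1$. Then $\chi=-1$ on the coset $\gamma\Gamma_0$. By Lemma \ref{lem:det}, the identity
$$\det(1-Y)^2=\det(1+Y)^2$$
holds for all $Y\in\phi(\gamma\Gamma_0)$. This set is Zariski dense in $\Sp_{2g}(\CC)$ by Lemma \ref{lem:span}. But the identity fails at $Y=1$.
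\end{proof}

Together, Propositions \ref{prop:rational} and \ref{prop:integral} and Lemma \ref{lem:sign} establish the main result of this section.

\begin{theorem}\label{thm:irred}
Suppose that $\phi$ is irreducible on meridians. If $X_N(\phi)\cong X_N(\phi')$ for all $N$, then $\phi$ and $\phi'$ are conjugate in $\Sp(H)$.
\end{theorem}

\section{Elliptic fibrations over an arbitrary base}

In genus one, the irreducibility assumption can be removed.

\begin{theorem}\label{thm:elliptic}
Let $\pi$ and $\pi'$ be elliptic Lefschetz fibrations over $B$, with the same non-empty set $\Delta$ of critical values. If the branched covers $\pi[N]$ and $\pi'[N]$ are isomorphic over $B$ for all $N$, then $\phi_\pi$ and $\phi_{\pi'}$ are conjugate in $\SL_2(\ZZ)$.
\end{theorem}
\begin{proof}
Write $\phi=\phi_\pi$ and $\phi'=\phi_{\pi'}$. For $g=1$, the only line preserved by a primitive transvection $T_v$ is $\QQ v$. So if two of the $v_\mu$ are linearly independent, then $\phi$ is irreducible on meridians, and Theorem \ref{thm:irred} applies.

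Otherwise, fix $\mu\in\cM$. After conjugating $\phi$ and $\phi'$ separately, we may assume that $\phi(\mu)=\phi'(\mu)=T$. For every $\gamma\in\Gamma$ we then have $\phi(\gamma\mu\gamma^{-1})=T$, so the commutator of $\gamma$ and $\mu$ lies in $\ker\phi$. By Lemma \ref{lem:ker}, $\ker\phi=\ker\phi'$. Thus both $\phi(\gamma)$ and $\phi'(\gamma)$ commute with $T$, and we may write
$$\phi(\gamma)=\epsilon\,T^{k},\qquad\phi'(\gamma)=\epsilon'\,T^{k'},$$
with $\epsilon,\epsilon'\in\{\pm1\}$ and $k,k'\in\ZZ$.

The element $\gamma^2\mu^{-2k}$ lies in $\ker\phi$, and hence in $\ker\phi'$. This gives $k=k'$. The element $\gamma\mu^{-k}$ then has images $\epsilon$ and $\epsilon'$, so equality of the kernels gives $\epsilon=\epsilon'$. Hence $\phi=\phi'$.
\end{proof}

\begin{corollary}
Let $\pi$ be an elliptic Lefschetz fibration over any base $B$, with at least one singular fiber. Then $\Br(\pi)=\bigcap_N\Br(\pi[N])$. In particular, $\Br(\pi)$ is closed in the profinite topology of $\Mod(B,\Delta)$.
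\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:elliptic} to $\pi$ and its pullback by a braid. The second claim holds because each $\Br(\pi[N])$ has finite index.
\end{proof}

\section{The role of the hypotheses}

Over the disk, $\Gamma$ is freely generated by meridians, and every primitive class in $H$ is represented by a non-separating simple closed curve. So every list of primitive vectors is the list of vanishing classes of a Lefschetz fibration. In the examples below, no marking of a fiber is fixed.

\begin{example}
In Theorem \ref{thm:surj}, surjectivity cannot be weakened to irreducibility. Let $g=1$, and consider the fibrations over the disk with vanishing classes
$$(e_1,\ e_1+5e_2)\qquad\textrm{and}\qquad(e_1,\ 2e_1+5e_2).$$
The first pair is carried to the second by the matrix
$$\begin{pmatrix}1&1/5\\0&1\end{pmatrix}\in\SL_2(\ZZ[1/5]).$$
So the torsion covers are isomorphic for all $N$ prime to $5$. An element of $\SL_2(\ZZ)$ which preserves $\pm e_1$ sends $e_1+5e_2$ to $\pm((1+5k)e_1+5e_2)$ for some $k\in\ZZ$. Hence the monodromies are not conjugate.
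\end{example}

\begin{example}
In Theorem \ref{thm:elliptic}, a singular fiber is necessary. The matrices of Stebe \cite{St} define two torus bundles over the annulus. Their torsion covers are isomorphic for all $N$, and their monodromies are not conjugate.
\end{example}

\begin{example}
For $g\geq2$, the irreducibility assumption in Theorem \ref{thm:irred} cannot be omitted. Let $g=2$, and let $e_1,e_2$ be the Lagrangian half of a symplectic basis of $H$. Consider the fibrations over the disk with vanishing classes
$$(e_1,\ e_1+15e_2)\qquad\textrm{and}\qquad(e_1,\ 4e_1+15e_2).$$
For a prime $p$, let $u=-1$ if $p=5$, and $u=1$ otherwise. The map
$$e_1\mapsto e_1,\qquad e_2\mapsto\frac{4u-1}{15}\,e_1+u\,e_2$$
lies in $\GL_2(\ZZ_p)$. It extends to $\Sp_4(\ZZ_p)$, acting by the inverse transpose on the dual Lagrangian. It sends $e_1+15e_2$ to $u(4e_1+15e_2)$, so it conjugates one monodromy to the other. By the Chinese remainder theorem, the monodromies are conjugate in $\Sp_4(\ZZ/N)$ for all $N$.

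A conjugating matrix in $\Sp(H)$ would send the first pair to the second, up to the sign of each vector. The two vectors of the first pair are congruent modulo $15$, so this would give $4\equiv\pm1\pmod{15}$, which is false.
\end{example}

\end{document}
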